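# Slow cooling of metastable states through their bifurcation in mixed spherical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what becomes of an equilibrium state of a mixed spherical spin glass when the temperature is lowered slowly. For states prepared close to the dynamical temperature $T_d$, both the static potential and the known aging solution cease to exist at low temperature. We show that the dynamics nevertheless keeps every state prepared below $T_d$. It follows the replica symmetric minimum of the potential down to the bifurcation temperature. Below that point the overlap with the initial configuration is frozen, and the energy has a closed form that does not come from an admissible Parisi function. No ansatz is made on the aging regime. The proof combines the second law with a bound on the number of states that the dynamics can reach.

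## I. Introduction

In mean-field glasses with a discontinuous transition, the Gibbs measure between the static temperature $T_s$ and the dynamical temperature $T_d$ is shared among exponentially many metastable states. A system equilibrated at $T'$ in this range sits in one of them. The simplest model of the cooling of a glass asks what happens to that state when the temperature is lowered slowly.

Barrat, Franz and Parisi [1] studied the question in mixed spherical models, using the potential of [2]. They followed a state in temperature with a replica symmetric (RS) solution, and found that it can bifurcate at a temperature $T_{rsb}(T')$. Below $T_{rsb}$ they proposed a one-step aging solution, examined further in [3], and concluded that states do not disappear on cooling.

Sun, Crisanti, Krzakala, Leuzzi and Zdeborová [4] found that this description breaks down. For $T'$ close to $T_d$, the minimum of the potential and the aging solution both vanish at a positive temperature, and further replica symmetry breaking does not restore the minimum. They expected the dynamics to lose all correlation with its initial condition, and left its energy as an open problem.

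Later work has concentrated on sudden quenches. Numerical integration shows memory effects that the usual aging solution misses [5]. A recent classification of aging solutions [6] assumes ultrametricity and treats random initial conditions. The dynamical equations with Gibbs initial conditions have been derived rigorously [7], but their behavior under cooling has remained unknown.

Here we solve the problem for infinitely slow cooling, in the class of models of [1], for every $T'<T_d$ and every positive final temperature. The state is never lost. The relevant potential counts only configurations that depend smoothly on the disorder and the noise, and it keeps its secondary extremum at all temperatures below $T'$.

Several ingredients come from earlier work:

- The integral $\int\sqrt{f''}$ and non-monotone order parameters are known from optimization algorithms [8,9]. We use the corresponding upper bound of Huang and Sellke [10].
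- The control of fluctuation-dissipation violations by entropy production is due to Cugliandolo, Dean and Kurchan [11].
- The use of many orthogonal copies around a random center is due to Subag [12].
- Counting states to constrain slow cooling was proposed heuristically in [13].

The main new step is an inequality: the complexity of the states reached by the dynamics is at most $1/T_d$ times their energy deficit.

Section II defines the models and states the result. Section III constructs the potential, and Section IV shows that the dynamics follows it. Section V compares the result with earlier solutions. The entropy estimates are proved in two appendices.

## II. The models; the cooling protocol; the result

### A. The models

Write $\langle x,x'\rangle=x\cdot x'/N$ and $\|x\|^2=\langle x,x\rangle$. The Hamiltonian $H_0$ is centered Gaussian with covariance $Nf(\langle x,x'\rangle)$. We take the Gibbs weight to be $e^{\beta H}$, so the physical energy is minus the quantity $E$ below.

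The function $f$ is a polynomial with nonnegative coefficients. It has no term of degree less than three and is not a monomial. Put

$$
\psi=(f'')^{-1/2},\qquad \kappa(q)=\frac{qf''(q)}{f'(q)},\qquad g(q)=\frac1{1-q}-\beta^2f'(q),
$$

$$
\Omega(q)=f(1)-f(q)-(1-q)f'(q).
$$

We assume that $\psi$ is convex on $(0,1]$. This is the condition of [1], and it holds for $f=(q^3+q^4)/2$. The function $\kappa$ is strictly increasing and at least 2.

The dynamical transition is defined by

$$
\beta_d^2=\min_q \frac{q}{(1-q)f'(q)} .
$$

The derivative $g'$ has the sign of $\psi(q)-\beta(1-q)$, so it has at most two zeros. For $\beta\ge\beta_d$ let $q_1(\beta)$ be the larger one, the marginal overlap. For $\beta>\beta_d$ it is the strict global minimum of $g$. We denote by $q_{EA}(\beta)$ the largest root of $g=1$.

At a critical point $q$ of the ratio above, with value $\beta^2$, we have $g(q)=g(0)$ and $g'(q)=0$. Rolle's theorem then gives $q=q_1(\beta)$ and $g\ge1$ everywhere. The only critical point is therefore the minimum, $q_d=q_1(\beta_d)$. It follows that

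$$
q_d\ge\tfrac12,\qquad (1-q)\kappa(q)<1\ \ (q>q_d),\qquad 0<-\psi'\le\beta_d\ \text{ on }[q_d,1]. \tag{1}
$$

### B. The dynamics

For $T_s<T'<T_d$, an equilibrium initial condition is equivalent to a fixed configuration $\sigma$, with $\|\sigma\|=1$, and the planted Hamiltonian

$$
H(x)=H_0(x)+N\beta'f(\langle x,\sigma\rangle).
$$

We consider

$$
dx=[\nabla H(x)-\mu(t)x+h_t]\,dt+\sqrt{2T(t)}\,dB,\qquad x_0=\sigma . \tag{2}
$$

The deterministic function $\mu$ enforces $\|x_t\|=1$ as $N\to\infty$. The field $h$ vanishes during the cooling. In two auxiliary steps it will be a multiple of $\sigma$, or a combination of an earlier configuration and an independent Gaussian vector.

We take as given the standard mean-field limit of (2), which is well posed on finite time intervals. Scalar products converge to the second moments of a single-site Gaussian process, in which $\sigma=1$. If $z$ is a configuration $x_t$ or a time average of configurations, then

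$$
\nabla H(z)\to\eta_z+\int f''(\langle z,x_s\rangle)R_z(s)\,x_s\,ds+\beta'f'(\langle z,\sigma\rangle)\sigma, \tag{3}
$$

$$
H(z)/N\to\int f'(\langle z,x_s\rangle)R_z(s)\,ds+\beta'f(\langle z,\sigma\rangle). \tag{4}
$$

Here $\eta$ is centered Gaussian with covariance $f'(\langle z,z'\rangle)$, and $R_z(s)$ is the response of $z$ at time $s$. For discretized time this is the state evolution of [9, Proposition 3.1]. For constant temperature see also [7].

Write $C(t,s)=\langle x_t,x_s\rangle$, $c(t)=C(t,0)$ and $E(t)=H(x_t)/N$. Then $R(s,s)=1$ and

$$
\partial_tR(t,s)=-\mu(t)R(t,s)+\int_s^tf''(C(t,u))R(t,u)R(u,s)\,du . \tag{5}
$$

When $h$ is parallel to $\sigma$,

$$
C(t,t')=c(t)c(t')+\iint R(t,s)R(t',s')f'(C(s,s'))\,ds\,ds'+2\int T(s)R(t,s)R(t',s)\,ds . \tag{6}
$$

For $h=0$ these are the dynamical equations of [1], with a time-dependent temperature.

We also use two standard facts, valid with probability exponentially close to one [8,10].

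**(R1)** On $\|x\|\le2$ the $k$-th derivatives of $H$ are $O(N^{1-k/2})$. We cut $H$ off smoothly outside this ball, which does not change the limit. Then $x_t$ is a Lipschitz function of the couplings and the noise, with a constant independent of $N$. Overlaps and energies of $x_t$, and of its conditional means, therefore concentrate.

**(R2)** Uniformly in $\|z\|\le1$, the spectral distribution of $\nabla^2H(z)$ is asymptotically a semicircle with edge $2\sqrt{f''(\|z\|^2)}$. At fixed $z$ a deviation has probability $e^{-cN^2}$, which allows a union bound.

The limit $N\to\infty$ is always taken first.

### C. The result

The RS equations of [1] for the overlap $p$ with $\sigma$ and the self-overlap $q$ are

$$
p=\beta'\chi f'(p),\qquad q-p^2=\chi^2f'(q),\qquad \chi=\beta(1-q). \tag{7}
$$

Consider the branch that starts from $p=q=q_{EA}(\beta')$ at $T=T'$. It becomes marginal at $T_{rsb}$, where it takes values $(p_r,q_r)$ with $q_r=q_1(\beta_{rsb})$. We set $T_{rsb}=0$ if it never becomes marginal.

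**Theorem.** *Let $T'<T_d$ and $T(t)=\mathcal T(\varepsilon t)$, where $\mathcal T$ is smooth and decreasing with $\mathcal T(0)=T'$. Let $t$ be the time at which a given temperature $0<T<T'$ is reached. As $\varepsilon\to0$,*

$$
C(t,0)\to p_*,\qquad E(t)\to E_* .
$$

*At finite time differences the dynamics becomes stationary and obeys the fluctuation-dissipation theorem, with plateau $q_*$.*

*(a) If $T\ge T_{rsb}$, then $(p_*,q_*)$ is the above branch of (7), and*

$$
E_*=\beta'f(p_*)+\beta[f(1)-f(q_*)].
$$

*(b) If $T\le T_{rsb}$, then $p_*=p_r$, $q_*=q_1(\beta)$, and*

$$
E_*=\beta'f(p_r)+\frac{f'(q_r)}{\sqrt{f''(q_r)}}+\int_{q_r}^{q_1(\beta)}\sqrt{f''(q)}\,dq+\beta\,\Omega(q_1(\beta)). \tag{8}
$$

*In both cases $p_*>q_d$. The entropy per spin of $x_t$, given $H$ and $\sigma$, tends to that of a single state,*

$$
S_0(q_*),\qquad\text{where}\quad S_0(q)=\tfrac12\log(1-q)-\tfrac12\beta^2\Omega(q).
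$$

## III. A potential for slow cooling

### A. Construction

Let $q_0(p)$ solve $q_0-f'(q_0)/f''(q_0)=p^2$. The left side is increasing in $q_0$. By (1), $q_0(q_d)=q_d$, and $q_0(p)>p$ for $p>q_d$. Define

$$
\mathcal E(p,q)=\beta'f(p)+\sqrt{(a-p^2)f'(a)}+\int_a^q\sqrt{f''},\qquad a=\min(q,q_0(p)). \tag{9}
$$

The meaning of $\mathcal E$ comes from Theorem 1 of [10]. For a spherical model with covariance $\xi$ on a sphere of squared radius $r$, it states that a point depending on the couplings in an $O(1)$-Lipschitz way has energy per spin at most

$$
\sqrt{r_1\xi'(r_1)}+\int_{r_1}^r\sqrt{\xi''}+o(1),
$$

except with exponentially small probability. Here $r_1$ is the smaller of $r$ and the root of $r_1\xi''(r_1)=\xi'(r_1)$, and a linear term in $\xi$ is an external field.

Apply this to $H$ on the hyperplane $\langle z,\sigma\rangle=p$, where $\xi(s)=f(p^2+s)-f(p^2)$. Every Lipschitz point $z$ with $\langle z,\sigma\rangle\to p$ and $\|z\|^2\to q$ then satisfies

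$$
H(z)/N\le\mathcal E(p,q)+o(1). \tag{10}
$$

We add the thermal contribution of a state centered at $z$, and set

$$
F(\beta,p,q)=\beta[\mathcal E(p,q)+\beta\Omega(q)]+S_0(q),\qquad W(\beta,p)=\max_{q\ge\max(q_1,\,p^2)}F(\beta,p,q). \tag{11}
$$

Thus $-TW$ plays the part of the potential of [1,2].

Let $\chi_p(q)=\sqrt{(q-p^2)/f'(q)}$ for $q\le q_0(p)$, where it is increasing, and $\chi_p(q)=\psi(q)$ beyond. Then

$$
\partial_qF=\frac\beta2\left[\frac1{\chi_p}+\chi_pf''-\frac1\chi-\chi f''\right].
$$

For $q\ge q_1$, both $\chi_p$ and $\chi=\beta(1-q)$ are at most $\psi$. Hence $\partial_qF$ has the sign of $\chi-\chi_p$. The maximizer $\hat q$ is therefore unique, and $\partial_qF=0$ there. There are two regimes:

- In the *stable* regime, $q_1<q_0(p)$, the maximizer solves $\chi_p=\chi$.
- In the *marginal* regime, $q_1\ge q_0(p)$, the maximizer is $\hat q=q_1$.

### B. The secondary extremum

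Put $a=\min(\hat q,q_0(p))$ and $\hat\chi=\chi_p(a)$. Differentiating (11) gives

$$
\partial_pW=\beta f'(p)\,[\beta'-\mathcal B(\beta,p)],\qquad \mathcal B=\frac{p}{f'(p)\hat\chi}.
$$

Let $b=1-\hat\chi^2f''(a)$. It is positive in the stable regime and zero in the marginal one. Differentiate $a-p^2=\hat\chi^2f'(a)$, using $\hat\chi=\beta(1-a)$ in the stable regime. In both regimes the result is

$$
-\partial_p\log\hat\chi=\frac{2p}{(1-a)b+2(a-p^2)} .
$$

Since $b=1-(a-p^2)\kappa(a)/a$, this gives

$$
p\,\partial_p\log\mathcal B=\kappa(a)-\kappa(p)+\frac{b\,[2a-(\kappa(a)-1)(1-a)]}{(1-a)b+2(a-p^2)} . \tag{12}
$$

Take $q_d<p\le q_{EA}(\beta)$. In the marginal regime $a=q_0(p)>p$. In the stable regime $\chi_p(p)\le\beta(1-p)$, so $a\ge p$. The square bracket in (12) is positive by (1). Hence (12) is strictly positive in both regimes.

At the ends of the interval, $\mathcal B(\beta,q_d)=\beta_d$ and $\mathcal B(\beta,q_{EA}(\beta))=\beta$. Since $\beta_d<\beta'\le\beta$, the equation $\mathcal B=\beta'$ has exactly one root $p_*(\beta)$ in $(q_d,q_{EA}(\beta)]$. This root is a nondegenerate local maximum of $W$. Writing $W_*(\beta)=W(\beta,p_*)$, we have, uniformly on bounded ranges of $\beta\ge\beta'$,

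$$
W(\beta,p)\le W_*(\beta)-c_0(p-p_*)^2\qquad\text{for }|p-p_*|\le\varrho, \tag{13}
$$

with $c_0>0$ and $0<\varrho<p_*-q_d$.

In the stable regime the stationarity conditions are exactly (7). In the marginal regime $\mathcal B$ does not depend on $\beta$, while $q_1(\beta)$ increases. So once the maximum is marginal it stays marginal, and $p_*$ stays at $p_r$, with $q_0(p_r)=q_r$.

With $q_*=\hat q(\beta,p_*)$, the energy of the theorem is in both regimes $E_*=\mathcal E(p_*,q_*)+\beta\Omega(q_*)$. By stationarity,

$$
W_*=\beta E_*+S_0(q_*),\qquad \frac{dW_*}{d\beta}=E_* . \tag{14}
$$

## IV. Dynamics

### A. The second law

Let $\rho_t$ be the density of $x_t$ given $H$. Define

$$
S=-\frac1N\,\mathbb E\int\rho_t\log\rho_t-\frac12\log2\pi e,\qquad \Phi=\beta E+S,
$$

$$
\nu_t=\nabla H-\mu x+h-T\nabla\log\rho_t,\qquad I(t)=\mathbb E\|\nu_t\|^2 .
$$

The Fokker–Planck equation reads $\partial_t\rho=-\operatorname{div}(\rho\nu)$. For any one-time observable $A$ it gives

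$$
\frac d{dt}\mathbb EA=\mathbb E\,\nu\cdot\nabla A. \tag{15}
$$

It also gives $\dot S=\beta\,[I-\mathbb E\langle\nu,\nabla H-\mu x+h\rangle]$.

Suppose that $h=0$, or that $h$ is the multiple of $\sigma$ which keeps $c(t)$ constant. By (15), the terms in $\mu$ and $h$ then drop out as $N\to\infty$, and

$$
\Phi(t_2)-\Phi(t_1)=\int_{t_1}^{t_2}E\,d\beta+\mathcal D[t_1,t_2],\qquad \mathcal D=\int\beta I\,dt\ge0 . \tag{16}
$$

We take $N\to\infty$ along a subsequence on which these quantities converge. The final answer will not depend on it.

The second moment of $x_t$ bounds $\Phi$ from above. Girsanov's formula, comparing (2) with an Ornstein–Uhlenbeck process, bounds $\Phi(1)$ from below. The total dissipation after time 1 is therefore bounded, uniformly in $\varepsilon$.

Call a sequence of times $t_n\to\infty$, each with its own protocol, *quiet* if for every fixed $L$ the dissipation and the change of temperature on $[t_n-L,t_n+L]$ tend to zero. Because the total dissipation is bounded, all but a vanishing fraction of the times in a long run are quiet.

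Along a quiet sequence we extract subsequences so that all scalar quantities converge. We keep the same letters for their limits and write $p=\lim c(t_n)$. Throughout, $\beta\ge\beta'$.

### B. Local equilibrium

**Lemma 1.** *Along a quiet sequence, $C$ and $R$ converge to functions of the time difference with $R=-\beta C'$. The function $C$ decreases to a plateau $q$ such that*

$$
g(q)=\beta\mu-\beta^2f'(1),\qquad q\ge q_1(\beta). \tag{17}
$$

*Proof.* By (15) and (R1), one-time averages change at a rate $O(\sqrt I)$. This applies to $c$ and $E$, and to $\mu$ and $h$, which are fixed by such averages. It also applies to $C(s+a,s)$, which is the mean of $\langle x_s,\mathbb E[x_{s+a}|x_s,H]\rangle$. Hence the limit is invariant under time translations.

An integration by parts gives the identity of [11],

$$
\partial_sC(t,s)-T(s)R(t,s)=\mathbb E\langle x_t,\nu_s\rangle .
$$

The right side is at most $\sqrt{I(s)}$ in absolute value, so $R=-\beta C'$ in the limit.

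The time-reversed process $x_{s-a}$ is a diffusion whose drift is that of (2) minus $2\nu$ [14]. By Gronwall's lemma, for bounded $a$ it is within $o(1)$ of an independent forward copy started at $x_s$. Let $\mathcal F_s$ denote the disorder together with the noise up to time $s$. Then

$$
\mathbb E\big\langle\mathbb E[x_{s+a}|\mathcal F_s],\mathbb E[x_{s+b}|\mathcal F_s]\big\rangle\to C(a+b). \tag{18}
$$

The kernel $C(a+b)$ is thus positive semidefinite. Being bounded, $C$ is completely monotone by the Bernstein–Widder theorem. It decreases to some $q\ge0$, and $R\ge0$.

Integrating (5) from $0$ to $a$ gives

$$
R(a)=1-\beta\mu[1-C(a)]+\beta\int_0^af''(C(u))R(u)[1-C(a-u)]\,du .
$$

As $a\to\infty$ this is the equality in (17). For finite $a$, use $R(a)\ge0$ and $C(a-u)\ge C(a)$ to obtain $g(C(a))\ge g(q)$. So $g\ge g(q)$ on $[q,1)$. Since $q_1$ is the strict global minimum of $g$, this forces $q\ge q_1$. ∎

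From now on $h$ is parallel to $\sigma$, and we assume $c\ge q_d$ over the whole past. This assumption is verified in Section IV D.

**Lemma 2.** *Let $m=\mathbb E[x_t|\mathcal F_{t-\tau}]$, where $\tau\to\infty$ slowly enough along a quiet sequence. Put $e=\lim H(m)/N$ and $\chi=\beta(1-q)$. Then $\|m\|^2\to q$, and*

$$
\|\nabla H(m)+h-Gm\|\to0,\qquad G=\frac1\chi+\chi f''(q),\qquad E=e+\beta\Omega(q). \tag{19}
$$

*Proof.* We first bound the response to the distant past. As long as $C\ge0$, equation (5) gives $R\ge0$, and (6) then gives $C\ge1/4$. By continuity both inequalities hold at all times. Equation (6) at $t=t'$ now gives

$$
\int_0^tR(t,s)\,ds\le f'(1/4)^{-1/2}. \tag{20}
$$

Let $\bar m$ be the average of $x_u$ over $u\in[t-\tau/2,t]$. By (18), $\|m\|^2\to q$ and $\|m-\bar m\|\to0$. Also $\mathbb E[x_u|\mathcal F_{t-\tau}]=m+o(1)$ uniformly in these $u$.

Therefore $C(u,s)-\langle\bar m,x_s\rangle\to0$ uniformly for $s\le t-\tau$. For later $s$ we have $\langle\bar m,x_s\rangle\to q$, while $C(u,s)$ is close to $q$ once $u-s$ is large.

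Average (3) over $z=x_u$ and subtract its value at $z=\bar m$. The noise terms cancel, since all their covariances tend to $f'(q)$. By (20), only bounded values of $u-s$ contribute to the memory term. The difference is therefore

$$
\beta\int_q^1[f''(C)-f''(q)]\,dC\ \ m+o(1).
$$

The time average of (2) shows that the average of $\nabla H(x_u)$ is $\mu m-h+o(1)$. With (17), this gives the stated value of $G$. The same subtraction in (4) gives $E-e=\beta\int_q^1[f'(C)-f'(q)]\,dC=\beta\Omega(q)$. ∎

### C. The states that can be reached

The center $m$ belongs to the martingale $M_s=\mathbb E[x_t|\mathcal F_s]$. We call the earlier $M_s$ its *ancestors*, and $M_0$ the *root*. All of them have overlap $p$ with $\sigma$.

By (R1), $Q(s)=\|M_s\|^2$ is continuous and nondecreasing, and $\langle M_s,M_{s'}\rangle=Q(\min(s,s'))$. Let $Q$ and $e_0$ be the limits of $\|M_0\|^2$ and $H(M_0)/N$. The root is a Lipschitz function of the couplings, so (10) gives $e_0\le\mathcal E(p,Q)$.

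**Lemma 3.** *An ancestor of squared norm $q'$ has energy at least $e-\int_{q'}^q\sqrt{f''}$. If $Q<q$, then $q=q_1(\beta)$.*

*Proof.* Let $\xi=M_{s'}-M_s$ and $\delta=\|\xi\|^2$. Given $\mathcal F_s$, the increment $\xi$ has mean zero. By the Gaussian Poincaré inequality, its covariance matrix is bounded uniformly in $N$. A vanishing fraction of Hessian eigenvalues therefore makes no contribution, and (R2) gives

$$
\mathbb E\langle\xi,\nabla^2H(M_s)\xi\rangle\le2\delta\sqrt{f''(Q(s))}+o_N(1).
$$

By Taylor expansion, the energy increases by at most $\delta\sqrt{f''}+O(\delta^{3/2})$. Summing over small increments proves the first claim.

If $Q<q$, we can take $M_{s'}=m$ with $\delta$ fixed and small. Expanding the gradient about $M_s$ gives

$$
\mathbb E\langle\xi,\nabla H(m)\rangle\le2\delta\sqrt{f''(q)}+O(\delta^{3/2}).
$$

By (19) the left side tends to $G\delta$. Hence $G\le2\sqrt{f''(q)}$, which forces $\chi=\psi(q)$. ∎

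Since $\partial_q\mathcal E\ge\sqrt{f''}$, Lemma 3 and the bound on the root show that the energy deficit

$$
D=\mathcal E(p,q)-e
$$

is nonnegative. The central estimate relates $D$ to the entropy.

**Proposition 4.** *Along a quiet sequence,*

$$
S_0(q)\le S\le S_0(q)+\beta_dD . \tag{21}
$$

The upper bound is proved in Appendix A and the lower bound in Appendix B. The difference $S-S_0(q)$ is the complexity of the states reached from $\sigma$. Combining (19) and (21),

$$
\Phi\le F(\beta,p,q)-(\beta-\beta_d)D\le W(\beta,p). \tag{22}
$$

Because $\beta>\beta_d$, the gain in complexity never compensates the loss in energy.

Above $T_{rsb}$ we need one more fact, also proved in Appendix A.

**Lemma 5.** *Let $h=0$, $\alpha=\chi^2f''(q)$ and $Z=\chi^2f'(q)/(q-p^2)$. If $Z>\alpha^2$ along a quiet sequence, then $(p,q)$ solves (7).*

### D. Proof of the theorem

Put $\Delta(t)=W_*(\beta(t))-\Phi(t)$. By (14) and (16),

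$$
\Delta(t_2)-\Delta(t_1)=\int_{t_1}^{t_2}(E_*-E)\,d\beta-\mathcal D[t_1,t_2]. \tag{23}
$$

*A bound at all times.* Stop the cooling at any time $t\ge1$ up to which $c\ge q_d$. Continue at constant temperature, with the field along $\sigma$ that holds $c$ fixed. By (16), $\Phi$ cannot decrease, and the continuation has quiet times. Applying (22) at those times gives $\Phi(t)\le W(\beta(t),c(t))$. By (13),

$$
\Delta(t)\ge c_0\,[c(t)-p_*]^2\qquad\text{as long as }|c-p_*|\le\varrho. \tag{24}
$$

*The energy at quiet times.* Suppose $|p-p_*|\le\varrho$. Then (22) and (13) give $D\le\Delta/(\beta-\beta_d)$. We claim that $S_0(q)\le S_0(q_*)$.

- For $T\le T_{rsb}$ this holds because $q\ge q_1=q_*$, and $S_0'=-(1-\chi^2f'')/[2(1-q)]\le0$ on $[q_1,1)$.
- For $T>T_{rsb}$ and $\Delta$ small, (22) puts $(p,q)$ close to $(p_*,q_*)$, where $Z=1>\alpha^2$. Lemma 5 applies. The solution of (7) is locally unique by Section III, so $q=q_*$.

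Using (21) and (14),

$$
\beta E=\Phi-S\ge W_*-\Delta-S_0(q_*)-\beta_dD=\beta E_*-\Delta-\beta_dD .
$$

Therefore

$$
E_*-E\le\frac{\Delta}{\beta-\beta_d}. \tag{25}
$$

*The start.* On bounded time intervals the solution tends, as $\varepsilon\to0$, to the equilibrium solution at $T'$ [1,7]. There $E=\beta'f(1)$ and $\mu=T'+\beta'f'(1)$, and $c(t)$ decreases to $q_{EA}(\beta')>q_d$.

Choose quiet times $t_\varepsilon\to\infty$ slowly enough for this approximation to hold up to $t_\varepsilon$. Along them $p=q=q_{EA}(\beta')$, by (17). The lower bound in (21) gives

$$
\Phi\ge\beta'^2f(1)+S_0(q_{EA})=W_*(\beta').
$$

Thus $\Delta(t_\varepsilon)\to0$.

*The cooling.* Fix a small $\Delta_0<c_0\varrho^2$, and follow the dynamics from $t_\varepsilon$ until $\Delta$ first reaches $\Delta_0$. By (24) and the continuity of $c$, the overlap remains within $\varrho$ of $p_*$. In particular $c>q_d$, as we assumed.

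The times that are not quiet occupy a vanishing range of $\beta$, and $E$ is bounded. Equations (23) and (25) therefore give

$$
\Delta(t)\le o(1)+\frac1{\beta'-\beta_d}\int_{t_\varepsilon}^t\Delta\,d\beta .
$$

By Gronwall's lemma, $\Delta\to0$ uniformly, and the level $\Delta_0$ is never reached.

Just above $T_{rsb}$, the smallness required for (25) is not uniform. We therefore apply the argument first on $[\beta',\beta_{rsb}-\delta]$. On $[\beta_{rsb}-\delta,\beta_{rsb}]$, equation (23) shows that $\Delta$ grows by at most $O(\delta)$. Beyond $\beta_{rsb}$, inequality (25) holds with no smallness condition, and Gronwall's lemma keeps $\Delta=O(\delta)$. We then let $\delta\to0$.

*The limit.* Now (24) gives $c(t)\to p_*$. Equations (23) and (25) show that the total dissipation after $t_\varepsilon$ tends to zero, so the time specified in the theorem is itself quiet. With $\Delta=0$, equation (22) forces $D=0$ and $q=q_*$. Lemma 1, Lemma 2 and (21) give the remaining statements. ∎

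## V. A comparison with earlier solutions

Above $T_{rsb}$ the theorem establishes, for slow cooling, the dynamical state following that was obtained in [1] from an ansatz.

Below $T_{rsb}$ the energy (8) can be written in the familiar form

$$
E_*=\beta'f(p_r)+\beta\int_0^1x(q)f'(q)\,dq,\qquad
x(q)=\begin{cases}0,&q<q_r,\\[2pt] \dfrac{Tf'''(q)}{2f''(q)^{3/2}},&q_r<q<q_1,\\[6pt] 1,&q>q_1.\end{cases}
$$

For the models considered, $x$ *decreases* on the middle interval. It is therefore not an admissible Parisi function, and a static replica calculation rejects it. It is of the non-monotone type used by optimization algorithms [9]. Since $D=0$, the cooling reaches the best energy that (10) allows at its overlap and radius.

Consider $f=(q^3+q^4)/2$, for which $q_d=(1+\sqrt{37})/12\approx0.590$ and $T_d\approx0.8052$. For $T'=0.805$, ref. [4] finds $T_{rsb}\approx0.7525$, and finds that the static minimum disappears at $T\approx0.479$. Our formulas give $C(t,0)\to p_r\approx0.617$ at every temperature below $T_{rsb}$. The loss of correlation expected in [4] does not occur under slow cooling.

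The states prepared closest to $T_d$ also survive. As $T'\to T_d$, both $p_r$ and $q_r$ tend to $q_d$. At zero temperature (8) then becomes

$$
E_*=\beta_d\,[f(q_d)+(1-q_d)f'(q_d)]+\int_{q_d}^1\sqrt{f''}.
$$

For the same model this is about $1.696$. It lies between the usual threshold value $71/42\approx1.690$ and the algorithmic value $\int_0^1\sqrt{f''}\approx1.700$.

Finally, stationarity gives $\partial W_*/\partial\beta'=\beta f(p_*)>0$. States prepared at lower temperature keep a lower free energy. The absence of level crossing found in [1] thus extends to the whole region below the bifurcation.

## VI. Summary and conclusions

We have obtained the overlap and the energy of a slowly cooled state at all lower temperatures, for every preparation temperature below $T_d$. At the bifurcation the overlap with the initial configuration stops evolving and the state becomes marginal. The cooling produces no extensive entropy, and the descendants of one initial configuration have zero complexity.

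The result concerns the limit $N\to\infty$ followed by $\varepsilon\to0$, and it takes the standard mean-field limit as its starting point. It gives no rate of convergence in $\varepsilon$, and it does not determine the two-time functions on slow time scales. Sudden quenches and cooling from $T'\ge T_d$ remain open. The proof uses both the slowness of the protocol and the strict inequality $\beta'>\beta_d$.

## Appendix A. Counting the centers

### 1. The volume around an approximate critical point

Suppose $\|\nabla H(m)-Gm\|\le u_0$, possibly after projecting out finitely many directions. Here $G=1/\chi+\chi f''(q)$ with $\chi\le\psi(q)$. Choose $u_0\ll u\ll\lambda^2\ll1$, and consider the ellipsoid

$$
\big\|(|G-\nabla^2H(m)|+\lambda)\,d\big\|\le u .
$$

Its points have $\|d\|\le u/\lambda$. By (R1), $m+d$ is again critical, with tolerance $u(1+o(1))$.

Let $\mathsf B(u)$ be the volume of the ball $\|d\|\le u$. By (R2), the ellipsoid has volume

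$$
\mathsf B(u)\,e^{-N(\ell+o(1))},\qquad \ell=-\log\chi+\tfrac12\chi^2f''(q), \tag{A1}
$$

where $\ell$ is the logarithmic potential of the semicircle at $G$. Dividing the expected volume of approximate solutions by (A1) therefore bounds their number. This is a form of the Kac–Rice method [15].

### 2. Proof of Lemma 5

The points with overlaps $(p,q)$ occupy a volume $[2\pi e(q-p^2)]^{N/2}$, to exponential accuracy. At such a point $m$, the vector $\nabla H_0(m)$ is Gaussian with covariance $f'(q)\,\mathrm{Id}+f''(q)\,mm^{\mathsf T}/N$. It must be within $u$ of $Gm-\beta'f'(p)\sigma$.

To evaluate this probability, condition first on the component along $m-p\sigma$, and then on the component along $\sigma$. With (A1), the probability that an approximate critical point exists is at most $e^{N(\Xi+o(1))}$, where

$$
\Xi=\frac12\left[1+\alpha-\log Z-\frac{(1+\alpha)^2}{Z+\alpha}\right]-c_1\left[\frac{GpZ}{Z+\alpha}-\beta'f'(p)\right]^2,\qquad c_1>0 .
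$$

The first term vanishes at $Z=1$. Its derivative is $-(Z-1)(Z-\alpha^2)/[2Z(Z+\alpha)^2]$, so it is negative for all other $Z>\alpha^2$.

Lemma 2 provides such a point with probability tending to one, so $\Xi\ge0$. Hence $Z=1$ and $p/\chi=\beta'f'(p)$, which is (7). ∎

### 3. The upper bound in Proposition 4

**The field around the root.** Let $z=M_0$, and let $V$ be the orthogonal complement of $\sigma$ and $z$. For $v\in V$ put

$$
K(v)=H(z+v)-H(z)-\nabla H(z)\cdot v .
$$

For fixed $z$, the field $K$ is centered Gaussian and independent of $\nabla H(z)$. Its covariance is $N\zeta(\langle v,v'\rangle)$, where

$$
\zeta(s)=f(Q+s)-f(Q)-sf'(Q).
$$

Run $k$ copies of the dynamics with the same $H$ and independent noises. By concentration, their martingale increments lie asymptotically in $V$. They are orthogonal to one another and to $\nabla H(z)$. In each copy write

$$
v=m-z,\qquad \omega=x_t-m,\qquad r=q-Q .
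$$

We shall exhibit a set of $k$-tuples that contains the $k$ configurations with probability tending to one. Their joint entropy, which is $k$ times the entropy of one copy, is at most the logarithm of its volume plus $o(N)$. We bound this volume by its expectation and Markov's inequality.

The root depends on $H$, so we sum over a net of roots of mesh $k^{-10}$. This costs $e^{O(N\log k)}$, which is negligible per copy as $k\to\infty$.

**The thermal part.** By (19),

$$
K(v+\omega)-K(v)-\nabla K(v)\cdot\omega=N\beta\Omega(q)+o(N).
$$

For fixed vectors, the left side is Gaussian with variance $N\Omega(q)$. It is of order at least two in the direction $\omega$, so it is independent of all other variables used below.

The volume available to $\omega$, multiplied by the probability of this constraint, has exponent $\frac12\log2\pi e+S_0(q)$. If $Q=q$, then $v$ is negligible and we obtain $S\le S_0(q)$.

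From now on $Q<q$. By Lemma 3, $q=q_1$ and $\chi=\psi(q)$.

**The weights.** Put $a=\max\{Q,\min(q,q_0(p))\}$, so that $a\ge q_d$. Define a continuous function $X$ on $[0,r]$ as follows. For $Q+s\ge a$, let $X(s)=\psi(Q+s)$. On $[0,a-Q]$, let $X$ be affine, with its slope fixed by

$$
\int_0^{a-Q}X^{-2}\,ds=\zeta'(a-Q). \tag{A2}
$$

We claim that $y=-X'$ is nonincreasing and that $0<y\le\beta_d$. On the curved part this follows from convexity and (1).

For the affine part, note that the left side of (A2) decreases as the line becomes steeper. The tangent to $\psi$ at $a$ lies below $\psi$, so the required slope is at least $-\psi'(a)$.

Now consider the line of slope $-\beta_d$ through $(a,\psi(a))$. It lies above $\psi$ on $[q_d,a]$, and above $\beta_d(1-q')$ for $q'\le q_d$. If $Q<q_d$, the definition of $\beta_d$ gives

$$
\int_Q^{q_d}\frac{dq'}{\beta_d^2(1-q')^2}\le f'(q_d)-f'(Q).
$$

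For this line the left side of (A2) is therefore at most the right side. So the required slope is at most $\beta_d$.

Choose nodes $0=s_0<s_1<\dots<s_n=r$. If $a>Q$, the first interval is $[0,a-Q]$. All other intervals are small, and their length will tend to zero. Write $X_l=X(s_l)$ and set

$$
d_l=\zeta'(s_l)-\zeta'(s_{l-1}),\qquad \delta_l=X_{l-1}X_ld_l,\qquad y_l=\frac{X_{l-1}-X_l}{\delta_l}.
$$

On the affine interval $\delta_1=s_1$, and $y_1$ is its slope. On the small intervals $\delta_l/(s_l-s_{l-1})\to1$, and $y_l$ is a weighted mean of $y$. Hence the weights

$$
w_j=y_j-y_{j+1},\qquad y_{n+1}=0,
$$

are nonnegative.

The ancestors provide vectors $v_1,\dots,v_n=v$ with $\langle v_i,v_j\rangle=s_{ij}:=\min(s_i,s_j)$. By Lemma 3, up to an error that vanishes with the mesh,

$$
\frac1N\sum_jw_jK(v_j)\ge\Lambda_0:=y_1(e-e_0)-\int_{a-Q}^r(y_1-y)\sqrt{\zeta''}\,ds . \tag{A3}
$$

In addition, (19) gives

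$$
\nabla K(v)+\nabla H(z)\simeq Gv\ \text{ in }V,\qquad \langle v,\nabla K(v)\rangle\simeq Gr. \tag{A4}
$$

Our set consists of the $k$-tuples for which centers and ancestors with these properties exist. Each center can be moved within its ellipsoid (A1). We may therefore bound the volume by integrating over the centers and dividing by (A1) once for each copy.

Almost all of each ellipsoid is orthogonal, to any fixed precision, to the finitely many other vectors. Restoring the exact overlaps changes the exponent per copy by $o(1)$. The order of limits is $N\to\infty$, then $k\to\infty$, then the quiet limit, then $u$, $\lambda$ and the mesh to zero.

**The probability of (A3) and (A4).** Fix the vectors $v$ and $\omega$ of all copies, and condition on $\nabla H(z)$. Write $v_j=(s_j/r)v+b_j$, with $b_j$ orthogonal to these vectors, and put $\rho_{ij}=s_is_j/r$. Split $K$ according to its degree in $b$:

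$$
K\big((s/r)v+b\big)=K_0(s)+K_1(s)\cdot b+K_2(s,b).
$$

The three terms are independent. The covariance of $K_0$ is $N\zeta(ss'/r)$. The coordinates of $K_1$ are independent, with covariance $\zeta'(ss'/r)$. The fields $K_0$ and $K_1$ of different copies are independent, because $\zeta(0)=\zeta'(0)=0$.

We bound the indicator of (A3) and of the radial condition in (A4) by

$$
\exp\Big\{\max_{b}\sum_jw_jK(v_j)-N\Lambda_0+\frac\chi r\,[\,v\cdot\nabla K(v)-NGr\,]\Big\},
$$

with the maximum taken jointly over the ancestors of all copies. Below we record the exponents per copy, divided by $N$.

Since $v\cdot\nabla K(v)=rK_0'(r)$, the average over $K_0$ gives

$$
A_1=\frac12\sum_{ij}w_iw_j\zeta(\rho_{ij})+\frac\chi r\sum_jw_js_j\zeta'(s_j)+\frac{\chi^2}2\Big[\frac{\zeta'(r)}r+\zeta''(r)\Big]-\chi G .
$$

Next replace $K_2(s_j,b_j)$ by $\tilde K_j\cdot b_j$. The coordinates of $\tilde K$ are independent, with covariance $\zeta'(s_{ij})-\zeta'(\rho_{ij})$, and different copies are independent. This matrix is positive semidefinite by the Schur product theorem. The replacement increases the variance of the weighted sum by $-2NA_2$, where

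$$
A_2=-\frac12\sum_{ij}w_iw_j\big[\zeta'(s_{ij})(s_{ij}-\rho_{ij})-\zeta(s_{ij})+\zeta(\rho_{ij})\big].
$$

Add an independent Gaussian constant to the original sum to equalize the variances. For two choices of ancestors with cross overlaps $P_{ij}$, the original covariance then exceeds the new one by

$$
N\sum_{ij}w_iw_j\big[\zeta(P_{ij})-\zeta(s_{ij})-\zeta'(s_{ij})(P_{ij}-s_{ij})\big].
$$

Pairs from different copies give the same expression with $s_{ij}=0$.

All these terms are nonnegative. Indeed $\|b_j\|^2=s_j(1-s_j/r)\le r/4$ and $Q\ge p^2\ge1/4$. Thus $Q+P_{ij}>0$, and $\zeta$ is convex on the relevant range. By Slepian's inequality, the replacement gives an upper bound after multiplication by $e^{NA_2}$.

The coordinates of $\phi_j=K_1(s_j)+\tilde K_j$ are independent Gaussian random walks, with increments of variance $d_l$. The endpoint $\phi_n$ is the transverse part of $\nabla K(v)$, which (A4) confines to a ball of radius $u$. We remove the maximum by the inequality

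$$
\langle\phi_j,b_j\rangle\le\tfrac12X_j\|\phi_j\|^2+\tfrac12\|b_j\|^2/X_j .
$$

The last term contributes

$$
A_3=\frac12\sum_jw_j\,\frac{s_j(1-s_j/r)}{X_j}.
$$

For each coordinate, with $\phi_0=0$, expanding the squares gives the identity

$$
\sum_l\frac{(\phi_l-\phi_{l-1})^2}{d_l}-\sum_jw_jX_j\phi_j^2=\sum_l\frac{(X_l\phi_l-X_{l-1}\phi_{l-1})^2}{\delta_l}.
$$

Under the tilted measure, $X_l\phi_l$ is therefore a random walk with increments of variance $\delta_l$. The normalization is $\prod_l\sqrt{\delta_l/d_l}\,/X_l=\sqrt{X_0/\chi}$ per coordinate. Bounding the density of the endpoint by its maximum, and using $\sum_l\delta_l\to r$, we obtain

$$
A_4=\frac12\log\frac{X_0}\chi+\log\chi-\frac12\log2\pi r+\frac1N\log\mathsf B(u).
$$

**The sum of the exponents.** Add the volume $\frac12\log2\pi er$ of the centers and divide by (A1). This gives $S-S_0(q)\le\Lambda-\Lambda_0$, with

$$
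\Lambda=\tfrac12\log2\pi er+\ell-\tfrac1N\log\mathsf B(u)+A_1+A_2+A_3+A_4 .
$$

In the following algebra we set $\delta_l=s_l-s_{l-1}$, which introduces an error that vanishes with the mesh. Let $\theta(s)=s\zeta'(s)-\zeta(s)$, and let $[\,\cdot\,]_l$ denote an increment over the $l$-th interval. Using $\chi+\sum_{j\ge l}w_js_j=X_l+y_ls_l$ and $\chi G=1+\chi^2\zeta''(r)$, we find

$$
\Lambda=\frac12\log\frac{X_0}\chi-\frac12+\frac1{2r}\sum_ld_l(X_l+y_ls_l)^2+A_3-\frac12\sum_ly_l^2[\theta]_l .
$$

Direct substitution gives

$$
d_l(X_l+y_ls_l)^2=[s]_l+y_l[s^2/X]_l,\qquad [s/X]_l=d_l(X_l+y_ls_l).
$$

Summation by parts in the first identity cancels the term $-\frac12$ and the quadratic part of $A_3$. The second identity then yields

$$
\Lambda=\frac12\log\frac{X_0}\chi+\frac12\sum_ly_l\big\{d_l(X_l+y_ls_l)-y_l[\theta]_l\big\}\ \longrightarrow\ \frac12\int_0^ry\Big(\frac1X+\zeta''X\Big)ds .
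$$

On the curved part $\frac12(1/X+\zeta''X)=\sqrt{\zeta''}$. Put $U=\frac12\int_0^{a-Q}(1/X+\zeta''X)\,ds$. With (A3),

$$
S-S_0(q)\le y_1\Big[e_0+U+\int_a^q\sqrt{f''}-e\Big]. \tag{A5}
$$

**The first interval.** It remains to show that $e_0+U\le\mathcal E(p,a)$. For $a=Q$ this is the bound on the root.

Suppose $a>Q$, and let $\Theta(s)=\int_0^s(\zeta''-X^{-2})$. By (A2), $\Theta$ vanishes at both ends of $[0,s_1]$. The line $X$ lies first below and then above the convex curve $\psi(Q+s)$, so $\Theta\le0$. Since $X\ge X_1$,

$$
2U-\Big(X_1d_1+\frac{s_1}{X_1}\Big)=\int_0^{s_1}(X-X_1)\Big(\zeta''-\frac1{XX_1}\Big)\le\int_0^{s_1}(X-X_1)\,\Theta'=y_1\int_0^{s_1}\Theta\le0 .
$$

Now $a\le q_0(p)$, so $\chi_p(a)\le X_1\le\sqrt{s_1/d_1}$. Replacing $X_1$ by $\chi_p(a)$ therefore increases $X_1d_1+s_1/X_1$. For the root,

$$
e_0\le\mathcal E(p,Q)\le\beta'f(p)+\frac12\Big[\chi_p(a)f'(Q)+\frac{Q-p^2}{\chi_p(a)}\Big].
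$$

Adding the two bounds gives

$$
e_0+U\le\beta'f(p)+\sqrt{(a-p^2)f'(a)}=\mathcal E(p,a).
$$

In both cases $\mathcal E(p,a)+\int_a^q\sqrt{f''}=\mathcal E(p,q)$. The bracket in (A5) is thus at most $D$. Since $y_1\le\beta_d$ and $D\ge0$, the upper bound in (21) follows. ∎

## Appendix B. The lower bound on the entropy

In the quiet window choose a time at which $I\to0$. By (16), this choice does not change the limit of $S$. Observe $x=x_t$ through the Gaussian channel $Y=\gamma x+\sqrt\gamma\,\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector. The posterior density is proportional to $\rho_t(x)\,e^{Y\cdot x-\gamma x\cdot x/2}$.

Continue the dynamics from $x$ with frozen coefficients, with field $TY$ added to $h$, and with $\mu$ replaced by $\mu+T\gamma$. The velocity field $\nu$ of the posterior under this dynamics is the same as that of $\rho_t$ under the original one. Since the Hessian is bounded, $I$ grows at most exponentially in time. It therefore remains $o(1)$ on bounded intervals.

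The proof of Lemma 1 applies conditionally on $(H,Y)$. The continued dynamics has a plateau $q_\gamma\ge q_1$ with

$$
g(q_\gamma)=g(q)+\gamma .
$$

By (15), the posterior mean moves by $o(1)$ in bounded time. Jensen's inequality and (18) then bound its mean squared norm by $q_\gamma+o(1)$. The mean square error in estimating $x$ from $(H,Y)$ is consequently at least $1-q_\gamma-o(1)$.

The mutual information per spin between $x$ and $Y$, given $H$, is one half of the integral of this error over the signal strength [16]. It is therefore at least

$$
\frac12\int_q^{q_\gamma}(1-C)\,g'(C)\,dC=\frac12\log\frac{1-q}{1-q_\gamma}-\frac{\beta^2}2\,[\Omega(q)-\Omega(q_\gamma)] .
$$

The Fisher information per spin of $\rho_t$ is bounded, because $I$ and the drift are bounded. That of the posterior is then $\gamma+O(1)$. By Stam's inequality, the entropy per spin of the posterior is at least $\frac12\log[2\pi e/(\gamma+O(1))]$.

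The entropy of $x$ is the sum of the mutual information and the posterior entropy. Let $\gamma\to\infty$. Then $\gamma(1-q_\gamma)\to1$ and $\Omega(q_\gamma)\to0$, so $S\ge S_0(q)$. ∎
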